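\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\frS}{\mathfrak S}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A Euclidean distance formula]{A Euclidean distance formula and asymptotically CAT(0) metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

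\begin{abstract}
We give a short proof of the theorem of Durham--Minsky--Sisto that colorable hierarchically hyperbolic groups carry invariant asymptotically CAT(0) metrics.

Our metric is explicit. We adjust the terms of the distance formula, and we replace their sum by a norm that is determined by the orthogonality relation. This works because the CAT(0) distance between two vertices of a cube complex depends only on the crossing graph of the hyperplanes separating them. Neither stable trees nor stable cubulations are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hierarchically hyperbolic spaces and groups (HHSs and HHGs) \cite{BHS19} give a common framework for hyperbolic groups, mapping class groups and compact special groups. Most mapping class groups are not CAT(0) \cite{KL}. Durham, Minsky and Sisto showed that they nevertheless satisfy the CAT(0) inequality up to a sublinear error, in a sense adapted from Kar \cite{Kar} and recalled in Definition \ref{defn:asymp}. The purpose of this paper is to give a short proof of their result.

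\begin{introthm}[\cite{DMS}]\label{thm:groups}
If $G$ is a colorable HHG, then there is a left-invariant asymptotically CAT(0) metric on $G$ for which the identity map to any word metric is a quasi-isometry.
\end{introthm}

As in \cite{DMS}, this is the case $\calX=G$ of a statement about spaces, which we also prove in full.

\begin{introthm}[{\cite[Section 3]{DMS}}]\label{thm:spaces}
Let $(\calX,\frS)$ be a $G$-colorable HHS, where $G<\mathrm{Aut}(\frS)$. Then there is a $G$-invariant asymptotically CAT(0) metric $\sigma$ on $\calX$ such that the identity $(\calX,d_\calX)\to(\calX,\sigma)$ is a quasi-isometry. The error function is $O(\sqrt t)$, and the rough geodesics of $\sigma$ can be chosen to be uniform hierarchy paths.
\end{introthm}

In \cite{DMS}, Theorem \ref{thm:spaces} is the starting point for the construction of $\mathcal Z$-structures and for the results on the Farrell--Jones Conjecture. It is deduced there from a stability theorem: for $F\subseteq F'$, the cubical model of $F$ embeds convexly in that of $F'$ once boundedly many hyperplanes are deleted. The proof of stability fills Sections 9--12 of \cite{DMS}, and it builds on the stable trees of \cite{DMS23} and the cubulation machinery of \cite{Dur23}. Durham \cite{Dur25} has given a simplified account of the construction for pairs of points, aimed at bicombings. We neither use nor reprove the stability theorem.

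\subsection{A Euclidean distance formula}

The distance formula \cite{MM,BHS19} estimates $d_\calX(x,y)$ by the $\ell^1$-norm of the vector of large projection distances $d_U(x,y)$. We use a different norm. For a finitely supported $w\colon\frS\to\mathbb R$, set
\begin{equation}\label{eq:norm}
\|w\|=\sup\Big\{\sum_{U\in\frS}a_U|w_U| \;:\; a_U\ge0,\ \sum_{U\in O}a_U^2\le 1\text{ for all pairwise orthogonal } O\subseteq\frS\Big\}.
\end{equation}
This is the $\ell^2$-norm on a pairwise orthogonal set of domains, and the $\ell^1$-norm on a set containing no orthogonal pair. For $x\ne y$ our metric is
\[
\sigma(x,y)=\|w(x,y)\|+\text{constant}.
\]
Up to scaling and rounding, $w_U(x,y)$ is the distance between $x$ and $y$ in $\calC(U)$ after collapsing a ball around each endpoint and around $\rho^V_U$ for each relevant $V$ properly nested in $U$. See Definition \ref{defn:w}.

The reason for \eqref{eq:norm} is Lemma \ref{lem:cube}, which computes CAT(0) distances in a cube complex from the crossing relation alone. In a cubical model for a finite subset of $\calX$, two walls cross exactly when their domains are orthogonal. So distances in the model depend only on \emph{how many} separating walls each domain contributes, and not on where these walls are. We therefore never need a map between two models. It suffices to build one model for each set of five points, with arbitrary choices, and to count its walls.

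\subsection{Ideas from earlier work}

The plan of importing the CAT(0) metric from cubical models of five points is that of \cite{DMS}. Walls obtained from points of approximating trees that avoid the $\rho^V_U$ are due to Behrstock--Hagen--Sisto \cite{BHS21}, as is the link between crossing and orthogonality. Collapsing around the $\rho^V_U$ comes from \cite{DMS23,Dur23}. Lemma \ref{lem:stable} is a version of the stable projections of Bestvina--Bromberg--Fujiwara--Sisto \cite{BBFS}, which were brought to HHSs in \cite{DMS23}, and its proof is a variant of their forcing sequences. Haettel--Hoda--Petyt \cite{HHP} defined an $\ell^\infty$-like metric on HHSs by a supremum.

Geodesics in CAT(0) cube complexes are described in \cite{AOS,HHPlp}. The proof of Lemma \ref{lem:cube} uses the description of intervals by posets from \cite{AOS} and Stanley's chain polytope \cite{Sta}, but we do not know a reference for the formula itself.

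We prove what we need from all of these sources. The results we quote are the basic properties of HHSs listed in Subsection \ref{subsec:HHS}, tree approximation in hyperbolic spaces, and Sageev's construction.

\subsection{Outline of the paper}

In Section \ref{sec:prelim} we set up the projections and state the wall counting theorem, Theorem \ref{thm:count}. In Section \ref{sec:metric} we deduce Theorem \ref{thm:spaces} from it. Section \ref{sec:trees} defines the vector $w(x,y)$ and the positions of the walls, and Section \ref{sec:walls} completes the proof of Theorem \ref{thm:count}.

\section{Preliminaries and statement of the wall counting theorem}\label{sec:prelim}

In this section we list the facts about HHSs that we use, draw two consequences of colorability, and state our main technical result.

\subsection{Background on HHSs}\label{subsec:HHS}

Fix an HHS $(\calX,\frS)$ and a group $G$ acting on it by automorphisms. We write $\perp$, $\pitchfork$ and $\sqsubset$ for orthogonality, transversality and \emph{proper} nesting. We assume that $(\calX,\frS)$ is \emph{$G$-colorable}. This means that $\frS$ is partitioned into finitely many \emph{colors}, which $G$ permutes, so that distinct domains of the same color are transverse. Let $\chi$ be the number of colors. A pairwise orthogonal set has at most $\chi$ elements, so the norm \eqref{eq:norm} satisfies
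\begin{equation}\label{eq:l1}
\chi^{-1/2}\|w\|_1\le\|w\|\le\|w\|_1 .
\end{equation}

We make the usual normalizations. The projections $\pi_U$ are uniformly coarsely surjective \cite[Remark 1.3]{BHS19}. They are exactly equivariant once we replace $\pi_U(x)$ by $\bigcup_{g}g^{-1}\pi_{gU}(gx)$, and likewise for the bounded sets $\rho^V_U$. Finally, these bounded sets become points once we replace $\calC(U)$ by its \emph{subset graph}. The vertices of this graph are the nonempty subsets of $\calC(U)$ of diameter at most a suitable constant, and two are adjacent if their distance is at most $1$. It is uniformly and equivariantly quasi-isometric to $\calC(U)$.

Write $x_U=\pi_U(x)$ and $F_U=\pi_U(F)$. Write $d$ for the metric of $\calC(U)$, and $d_U(x,y)=d(x_U,y_U)$. There is $E\ge1$ such that each $\calC(U)$ is geodesic and $E$-hyperbolic, each $\pi_U$ is $(E,E)$-coarsely Lipschitz, and the following hold for all $x,y,z\in\calX$.
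\begin{itemize}
\item[(H1)] If $U\pitchfork V$, then $d(x_U,\rho^V_U)\le E$ or $d(x_V,\rho^U_V)\le E$.
\item[(H2)] If $V\sqsubset U$, $V\sqsubset W$ and $U\pitchfork W$, then $d(\rho^V_U,\rho^W_U)\le E$.
\item[(H3)] If $V\sqsubset U$ and $d_V(x,y)>E$, then every geodesic from $x_U$ to $y_U$ passes within $E$ of $\rho^V_U$.
\item[(H4)] Given pairwise orthogonal $U_i$ and points $b_i\in\calC(U_i)$, some $p\in\calX$ has $d(p_{U_i},b_i)\le E$ for all $i$.
\item[(H5)] There is $m\in\calX$, called a \emph{median} of $x,y,z$, such that for all $U$ the point $m_U$ lies within $E$ of each side of a geodesic triangle with vertices $x_U,y_U,z_U$.
\item[(H6)] For each $K\ge E$, the sum of all those $d_U(x,y)$ that are at least $K$ agrees with $d_\calX(x,y)$ up to multiplicative and additive errors independent of $x,y$.
\end{itemize}
Items (H1)--(H4) come from the consistency, bounded geodesic image and partial realization axioms \cite[Definition 1.1]{BHS19}. Item (H5) is the coarse median of \cite[Theorem 7.3]{BHS19}, and (H6) is the distance formula \cite[Theorem 4.5]{BHS19}. After increasing $E$, all of these survive a uniformly bounded perturbation of the projections and a passage to subset graphs.

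\subsection{Consequences of colorability}

Fix $x,y\in\calX$, and let $U,V$ be distinct domains of one color with $d_U(x,y),d_V(x,y)>2E$. Write $V<U$ if $d(y_V,\rho^U_V)\le E$. By (H1) for $y$, either $V<U$ or $U<V$. If $V<U$ then $d(x_V,\rho^U_V)>E$, so (H1) for $x$ gives
\begin{equation}\label{eq:order}
V<U\quad\Longrightarrow\quad d(y_V,\rho^U_V)\le E\ \text{ and }\ d(x_U,\rho^V_U)\le E.
\end{equation}

\begin{lemma}\label{lem:ancestors}
For all $x,y\in\calX$ and $V\in\frS$, at most $2\chi$ domains $U$ satisfy $V\sqsubset U$ and $d_U(x,y)>4E$.
\end{lemma}

\begin{proof}
Three such domains of one color could be labeled so that $W<U$ and $U<W'$. By \eqref{eq:order} and (H2), consecutive points in the list $x_U,\rho^W_U,\rho^V_U,\rho^{W'}_U,y_U$ would be $E$-close, giving $d_U(x,y)\le4E$.
\end{proof}

The next lemma turns coarse equalities of projections into exact ones in all but boundedly many domains. This is what prevents errors from accumulating.

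\begin{lemma}[Stable projections]\label{lem:stable}
After perturbing the projections equivariantly by a uniformly bounded amount, passing to subset graphs and increasing $E$, we also have:
\begin{itemize}
\item[\rm(H7)] For all $x,y,z\in\calX$, there are at most $3\chi$ domains $U$ such that $x_U,y_U,z_U$ are pairwise distinct and $\diam\{x_U,y_U,z_U\}>E$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{relay} from $x$ to $U$ is a sequence $(W_1,x^1),\dots,(W_k,x^k)$ of domains of one color and points of $\calX$, with $x^1=x$ and $W_k=U$, that satisfies the following for each $j<k$: we have $W_j\ne W_{j+1}$, and both $x^j$ and $x^{j+1}$ project to $\calC(W_j)$ more than $5E$ away from $\rho^{W_{j+1}}_{W_j}$. Let $P_U(x)$ be the set of the points $x^k_U$ over all relays from $x$ to $U$. This definition is equivariant, and $x_U\in P_U(x)$.

In any relay, $d_{W_j}(x,x^j)\le2E$ for all $j$. Indeed, if this holds for some $j<k$, then
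\begin{equation}\label{eq:relay}
d\big(x_{W_j},\rho^{W_{j+1}}_{W_j}\big)>3E,\quad\text{and hence}\quad d\big(x_{W_{j+1}},\rho^{W_j}_{W_{j+1}}\big)\le E
\end{equation}
by (H1). The same is true of $x^{j+1}$ in place of $x$, which gives the bound for $j+1$. So $P_U(x)$ lies within $2E$ of $x_U$.

\medskip
\noindent\textbf{Claim.} Given $x,y,z$, each color contains at most one $U$ such that $d_U(x,y)>8E$, $d_U(z,y)>8E$ and $P_U(x)\ne P_U(z)$.
\medskip

Suppose there are two, say $V<U$. The definition of $<$ involves only $y$, so by symmetry we reach a contradiction if we show $P_U(x)\subseteq P_U(z)$.

Take a relay from $x$ to $U$. If $d_{W_{j+1}}(x,y)>2E$, then $y$ projects more than $E$ away from $\rho^{W_j}_{W_{j+1}}$ by \eqref{eq:relay}. So $y$ projects within $E$ of $\rho^{W_{j+1}}_{W_j}$, and \eqref{eq:relay} gives $d_{W_j}(x,y)>2E$. By downward induction, the relation $<$ is defined on all the $W_j$, and $W_j<W_{j+1}$ for all $j<k$.

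Let $j$ be least with $V<W_j$, so that $\rho^{W_j}_V$ is $E$-close to $y_V$. It suffices to show that
\[
(V,z),(W_j,x^j),\dots,(W_k,x^k)
\]
is a relay. We have $d(z_V,\rho^{W_j}_V)>7E$, so we only need $d(x^j_V,\rho^{W_j}_V)>5E$. If $j>1$ and $W_{j-1}=V$, this holds by definition. In the other cases it is enough to show $d_V(x,x^j)\le2E$, which is trivial if $j=1$. What remains is the case where $W=W_{j-1}$ satisfies $W<V$. Then $\rho^V_W$ and $\rho^{W_j}_W$ are both $E$-close to $y_W$, so $d(x^j_W,\rho^V_W)>3E$. By (H1) and \eqref{eq:order}, both $x^j_V$ and $x_V$ are $E$-close to $\rho^W_V$. This proves the claim.

Take the vertex $P_U(x)$ of the subset graph as the new projection of $x$. If the new projections of three points have large enough diameter, then the old ones have diameter more than $16E$, so one of them is more than $8E$ away from the other two. Applying the claim with each of the three points in the role of $y$ gives (H7).
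\end{proof}

From now on we assume (H1)--(H7) with a fixed $E$. Lemma \ref{lem:ancestors} still applies, since it used only (H1) and (H2). We write $O(1)$ for a quantity bounded in terms of the HHS structure and $\chi$.

\subsection{Counting walls}

A \emph{wall} on $\calX$ is a partition into two nonempty \emph{sides}. Two walls \emph{cross} if each side of one meets each side of the other. A finite set of walls has a dual CAT(0) cube complex $\calQ$ \cite{Sag,Nic,CN}. Its vertices are the choices of a side of each wall such that the chosen sides pairwise intersect, and it contains a cube whenever it contains the vertices of that cube. Its hyperplanes correspond to the walls, and the walls dual to a maximal cube form a maximal pairwise crossing family. Each $p\in\calX$ gives a vertex $\Psi(p)$, which chooses the sides containing $p$. We write $d_\calQ$ for the CAT(0) metric.

For a finite set $F\subseteq\calX$, let $\hull(F)$ be the set of $p\in\calX$ such that, for every $U$, the point $p_U$ is within $E$ of a geodesic with endpoints in $F_U$. It contains $F$.

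\begin{theorem}[Wall counting]\label{thm:count}
There are a constant $A\ge1$ and finitely supported functions $w(x,y)\colon\frS\to\mathbb Z_{\ge0}$, for $x,y\in\calX$, with the following properties. The assignment $w$ is symmetric and $G$-equivariant, and $\|w(x,y)\|_1$ agrees with $d_\calX(x,y)$ up to uniform multiplicative and additive errors. Moreover, each $F\subseteq\calX$ with $1\le|F|\le5$ has a finite set of walls on $\calX$, each labeled by a domain, with dual cube complex $\calQ_F$, such that:
\begin{enumerate}
\item\label{item:cross} Two walls cross if and only if their labels are orthogonal.
\item\label{item:count} For $p,q\in\hull(F)$ we have $\|w(p,q)-n(p,q)\|_1\le A$, where $n_U(p,q)$ is the number of walls labeled $U$ that separate $p$ from $q$.
\item\label{item:dense} If $F=\{x,y\}$, then every wall separates $x$ from $y$, and every maximal cube of $\calQ_F$ has a vertex in $\Psi(\hull(F))$.
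\end{enumerate}
\end{theorem}

The walls are not required to be equivariant, or to be compatible for different sets $F$.

\section{Asymptotically CAT(0) metrics from wall counts}\label{sec:metric}

In this section we prove Theorem \ref{thm:spaces}, assuming Theorem \ref{thm:count}. We first recall the definition from \cite{DMS}.

Consider a triangle of $(1,C)$-quasi-geodesics in a metric space $(X,\sigma)$, and a Euclidean triangle with the same distances between its vertices. Let $p$ lie on the side from $x$ to $y$. A \emph{comparison point} for $p$ is any $\bar p\in[\bar x,\bar y]$ such that $|\bar p-\bar x|$ is within $C$ of $\sigma(p,x)$. Put $\delta(p)=\min\{\sigma(x,p),\sigma(p,y)\}-C$.

\begin{definition}\label{defn:asymp}
The space $(X,\sigma)$ is \emph{asymptotically CAT(0)} if there are $C>0$ and a sublinear non-decreasing function $\kappa$ with the following two properties. Any two points are joined by a $(1,C)$-quasi-geodesic. For all points $p,q$ on a triangle of $(1,C)$-quasi-geodesics, and all comparison points $\bar p,\bar q$, we have
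\[
\sigma(p,q)\le|\bar p-\bar q|+\kappa(\delta(p))+\kappa(\delta(q)).
\]
\end{definition}

\subsection{Key lemma on CAT(0) cube complexes}

Let $\calQ$ be dual to a finite set of walls, and let $u$ be a vertex. Each wall $h$ gives a coordinate $\xi_h\colon\calQ\to[0,1]$ that is affine on cubes, equals $0$ on the vertices that choose the same side of $h$ as $u$, and equals $1$ on the other vertices. These coordinates realize $\calQ$ as a subcomplex of a Euclidean cube.

\begin{lemma}\label{lem:cube}
Let $\calW$ be the set of walls separating the vertices $u,v$ of $\calQ$. Call $a\colon\calW\to[0,\infty)$ \emph{admissible} if $\sum_{h\in J}a_h^2\le1$ for every pairwise crossing $J\subseteq\calW$. Then
\[
d_\calQ(u,v)=\max\Big\{\sum_{h\in\calW}a_h : a\text{ admissible}\Big\}.
\]
Moreover, every coordinate is monotone along the geodesic from $u$ to $v$.
\end{lemma}

\begin{proof}
If $a$ is admissible, then $\sum_{h\in\calW} a_h\xi_h$ is $1$-Lipschitz on each cube, and hence on $\calQ$. So $\sum a_h\le d_\calQ(u,v)$.

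For the converse, assume $u\ne v$. Order $\calW$ by declaring $k\prec h$ if the side of $h$ chosen by $v$ is properly contained in the side of $k$ chosen by $v$. The antichains are exactly the pairwise crossing sets. Switching the choices of $u$ on a downward closed subset of $\calW$ gives a vertex. Therefore $\calQ$ contains every point $\xi\in[0,1]^\calW$, with the remaining coordinates $0$, such that
\begin{equation}\label{eq:inQ}
k\prec h\ \text{ and }\ \xi_h>0\quad\Longrightarrow\quad\xi_k=1.
\end{equation}

Let $\lambda$ minimize $\sum_h1/\lambda_h$ over the convex hull of the indicator vectors of antichains, and let $M$ be the minimum. Singletons are antichains, so $M$ is finite and every $\lambda_h$ is positive. Differentiating along the segment from $\lambda$ to the indicator vector of an antichain $J$ gives $\sum_{h\in J}\lambda_h^{-2}\le M$. Hence $a_h=1/(\lambda_h\sqrt M)$ is admissible, and $\sum a_h=\sqrt M$.

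Let $s_h$ be the largest total $\lambda$-weight of a chain with top element $h$. A chain meets an antichain at most once, so $\lambda_h\le s_h\le1$. Define a path on $[0,1]$ by letting $\xi_h$ rise linearly from $0$ to $1$ during $[s_h-\lambda_h,s_h]$. If $k\prec h$ then $s_k\le s_h-\lambda_h$, so \eqref{eq:inQ} holds and the path joins $u$ to $v$ in $\calQ$. The integral of its squared speed is $\sum1/\lambda_h=M$, so its length is at most $\sqrt M=\sum a_h\le d_\calQ(u,v)$. Thus equality holds, and this monotone path is the geodesic.
\end{proof}

\subsection{The metric}

For $F$ as in Theorem \ref{thm:count} and $p,q\in\hull(F)$, Lemma \ref{lem:cube} and item \eqref{item:cross} give
\[
d_{\calQ_F}(\Psi p,\Psi q)=\|n(p,q)\|.
\]
Indeed, weights $a_U$ as in \eqref{eq:norm} become admissible weights on the separating walls if each wall gets the weight of its label. Conversely, admissible weights $a_h$ become weights as in \eqref{eq:norm} if $a_U$ is the largest weight of a separating wall labeled $U$, or $0$ if there is none. Neither operation decreases the sum being maximized.

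By item \eqref{item:count} and \eqref{eq:l1}, the number $\|w(p,q)\|$ is therefore within $A$ of $d_{\calQ_F}(\Psi p,\Psi q)$. Taking $F=\{x,y,z\}$ gives $\|w(x,y)\|\le\|w(x,z)\|+\|w(z,y)\|+3A$. Hence
\[
\sigma(x,y)=\|w(x,y)\|+3A\quad(x\ne y),\qquad\sigma(x,x)=0
\]
defines a metric. It is $G$-invariant because $w$ is equivariant and $G$ preserves orthogonality. By \eqref{eq:l1}, the identity $(\calX,d_\calX)\to(\calX,\sigma)$ is a quasi-isometry. With $B=4A$, we have
\begin{equation}\label{eq:embed}
d_{\calQ_F}(\Psi p,\Psi q)\le\sigma(p,q)\le d_{\calQ_F}(\Psi p,\Psi q)+B\qquad\text{for }|F|\le5\text{ and }p,q\in\hull(F).
\end{equation}
Set $C=B+2\sqrt\chi$. The next two propositions complete the proof of Theorem \ref{thm:spaces}.

\begin{proposition}\label{prop:geodesics}
Any $x,y\in\calX$ are joined by a $(1,C)$-quasi-geodesic of $\sigma$ that is a uniform hierarchy path.
\end{proposition}

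\begin{proof}
Let $F=\{x,y\}$, and let $c\colon[0,L]\to\calQ_F$ be the geodesic from $\Psi x$ to $\Psi y$. By item \eqref{item:dense} we can choose $\gamma(t)\in\hull(F)$ so that $\Psi\gamma(t)$ shares a cube with $c(t)$, with $\gamma(0)=x$ and $\gamma(L)=y$. (If $L=0$, let $\gamma$ jump from $x$ to $y$ in unit time.) Cubes have dimension at most $\chi$, so $\gamma$ is a $(1,C)$-quasi-geodesic by \eqref{eq:embed}.

It remains to see that $\gamma$ projects to uniform unparametrized quasi-geodesics. Since projections are coarsely Lipschitz, it suffices to show that if $p,o,q$ occur in this order along $\gamma$, then each $o_U$ is uniformly close to a geodesic from $p_U$ to $q_U$. Write $\ell(\cdot,\cdot)=\|w(\cdot,\cdot)\|_1$. The coordinates are monotone along $c$, so item \eqref{item:count} gives
\[
\ell(p,o)+\ell(o,q)=\ell(p,q)+O(1).
\]
Let $m$ be a median of $p,o,q$. Then $m\in\hull(\{p,q\})$, and each wall for $\{p,q\}$ separates $m$ from exactly one of $p,q$. So $\ell(p,m)+\ell(m,q)=\ell(p,q)+O(1)$, and likewise for the pairs $\{p,o\}$ and $\{o,q\}$. Together these four equations give $\ell(o,m)=O(1)$. Hence $d_\calX(o,m)=O(1)$, which suffices by (H5).
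\end{proof}

\begin{proposition}\label{prop:triangles}
Triangles of $(1,C)$-quasi-geodesics in $(\calX,\sigma)$ satisfy the inequality of Definition \ref{defn:asymp} with $\kappa(t)=8\sqrt{C(t+2C)}$.
\end{proposition}

\begin{proof}
Let $F$ consist of the three vertices together with $p$ and $q$, and write $\calQ=\calQ_F$. Say $p$ lies on the side from $x$ to $y$. Put $L=\sigma(x,y)$, write $\bar p=(1-s)\bar x+s\bar y$ with $s\in[0,1]$, and put $e_p=s(1-s)L$. Since $\bar p$ is a comparison point and $L\le\sigma(x,p)+\sigma(p,y)\le L+3C$, we have
\begin{equation}\label{eq:sides}
\sigma(x,p)\le sL+C,\qquad\sigma(p,y)\le(1-s)L+4C,\qquad e_p\le\min\{sL,(1-s)L\}\le\delta(p)+2C.
\end{equation}

Let $p^\circ$ be the point a fraction $s$ of the way from $\Psi x$ to $\Psi y$. By \eqref{eq:embed} we have $d_\calQ(\Psi x,\Psi y)^2\ge L^2-2CL$. So the CAT(0) inequality gives, for every $o\in\calQ$,
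\begin{equation}\label{eq:CN}
d_\calQ(o,p^\circ)^2\le(1-s)\,d_\calQ(o,\Psi x)^2+s\,d_\calQ(o,\Psi y)^2-s(1-s)L^2+2Ce_p.
\end{equation}
In the plane, the corresponding formula for $\bar p$ is an identity with no error term. Define $q^\circ$ and $e_q$ in the same way.

The map $\Psi$ is $1$-Lipschitz on $F$. Thus \eqref{eq:CN} gives $d_\calQ(\Psi v,p^\circ)^2\le|\bar v-\bar p|^2+2Ce_p$ for each vertex $v$ of the triangle. Substituting this in the version of \eqref{eq:CN} for $q$, with $o=p^\circ$, we get
\[
d_\calQ(p^\circ,q^\circ)^2\le|\bar p-\bar q|^2+2Ce_p+2Ce_q.
\]
Next, \eqref{eq:CN} with $o=\Psi p$ and \eqref{eq:sides} give $d_\calQ(\Psi p,p^\circ)^2\le18Ce_p+16C^2$, and similarly for $q$. By \eqref{eq:embed} and the triangle inequality,
\[
\sigma(p,q)\le|\bar p-\bar q|+f(e_p)+f(e_q),\qquad\text{where }f(e)=\sqrt{2Ce}+\sqrt{18Ce+16C^2}+C/2.
\]
Both $e_p$ and $C$ are at most $\delta(p)+2C$, and $\sqrt2+\sqrt{34}+1/2<8$. So $f(e_p)\le\kappa(\delta(p))$, and likewise for $q$.
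\end{proof}

\section{Collapsed distances and marked trees}\label{sec:trees}

We now begin the proof of Theorem \ref{thm:count}. In this section we define $w$, and we choose the points of the hyperbolic spaces that will give the walls.

\subsection{Trees and constants}

Let $P\subseteq\calC(U)$ have between two and five points. Join two of them by a geodesic, and join each further point to the part already built by a shortest geodesic. The result is a tree $T\subseteq\calC(U)$, whose vertices we take to be the points of $P$ and the branch points. It has at most seven edges, each a geodesic, and its leaves lie in $P$. Let $d_T$ be its path metric, and let $\tau\colon\calC(U)\to T$ be a closest point projection.

We use the standard facts that $d_T$ and $d$ agree on $T$ up to a uniform additive error \cite[Section 6]{Bow}, and that projection to a quasiconvex set coarsely decreases distances and preserves betweenness. Precisely, there is $\ep\ge E$, depending only on $E$, such that for all $a,b,c\in\calC(U)$:
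\begin{itemize}
\item[(T1)] $d_T(\tau a,\tau b)\le d(a,b)+\ep$.
\item[(T2)] If $c$ is within $E$ of a geodesic from $a$ to $b$, then $\tau c$ is within $d_T$-distance $\ep$ of the arc of $T$ from $\tau a$ to $\tau b$. If also $a,b\in P$, then $d(c,\tau c)\le\ep$.
\end{itemize}
Fix
\[
r=20\ep,\qquad K=30\chi r.
\]
For finite $F\subseteq\calX$, let $\Rel(F)=\{U:\diam(F_U)\ge K\}$. This set is finite by (H6).

\subsection{Collapsing balls}

Let $\calB$ be a finite family of open balls in $\calC(U)$, each with a specified center and radius. Treat points as balls of radius $0$. A \emph{route} from $a$ to $b$ is a sequence that starts at $a$, ends at $b$, and has all its other terms in $\calB$. If its terms have centers $c_i$ and radii $r_i$, then its \emph{cost} is
\[
\sum_i\max\{0,\ d(c_{i-1},c_i)-r_{i-1}-r_i\}.
\]
Let $d^\calB(a,b)$ be the least cost of a route. This is a pseudometric that is at most $d$ and vanishes on each ball of $\calB$. It can only decrease when $\calB$ grows, and it has two further properties.
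\begin{itemize}
\item[(C1)] Deleting a ball of radius $s$ increases $d^\calB$ by at most $2s$. Indeed, some cheapest route uses the ball at most once, and we can skip it.
\item[(C2)] Deleting a ball of radius $r$ does not change $d^\calB$ if its center is within $r$ of the center of a ball of $\calB$ of radius $2r$. Indeed, a route can use the larger ball instead.
\end{itemize}

\begin{definition}\label{defn:w}
For finite $F\subseteq\calX$, let $\calB_U(F)$ consist of the balls of radius $2r$ around the points of $F_U$, and the balls of radius $r$ around the points $\rho^V_U$ with $V\in\Rel(F)$ and $V\sqsubset U$. Write $d^F_U=d^{\calB_U(F)}$. Set
\[
w_U(x,y)=\big\lfloor d_U^{\{x,y\}}(x_U,y_U)/r\big\rfloor\quad\text{if }U\in\Rel(\{x,y\}),
\]
and $w_U(x,y)=0$ otherwise.
\end{definition}

The definition involves no choices, so $w$ is symmetric and $G$-equivariant.

\begin{lemma}\label{lem:qi}
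$\|w(x,y)\|_1$ agrees with $d_\calX(x,y)$ up to uniform multiplicative and additive errors.
\end{lemma}

\begin{proof}
Let $R=\Rel(\{x,y\})$ and $\Sigma=\sum_{U\in R}d_U(x,y)$, so that $\Sigma\ge K|R|$. For $U\in R$, let $k_U$ be the number of $V\in R$ with $V\sqsubset U$. By (C1),
\[
d_U(x,y)-9r-2rk_U\le r\,w_U(x,y)\le d_U(x,y).
\]
Lemma \ref{lem:ancestors} gives $\sum_{U\in R}k_U\le2\chi|R|$. Hence $\Sigma\ge r\|w(x,y)\|_1\ge\Sigma-13\chi r|R|\ge\Sigma/2$, and we conclude by (H6).
\end{proof}

\subsection{Marking the trees}

For the rest of the paper, fix $F\subseteq\calX$ with $1\le|F|\le5$. For each $U\in\Rel(F)$, choose a tree $T_U$ for $F_U$ and a projection $\tau$ as above. By (H3) and (T2),
\begin{equation}\label{eq:centers}
d(c,\tau c)\le\ep\quad\text{for every center $c$ of a ball of }\calB_U(F).
\end{equation}

Orient the edges of $T_U$ arbitrarily. On the edge from $a$ to $b$, for each $j=1,\dots,\lfloor d^F_U(a,b)/r\rfloor$, place a \emph{mark} at the first point $t$ with $d^F_U(a,t)=(j-\frac12)r$.

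No mark lies in a ball of $\calB_U(F)$, since the balls are open and $d^F_U(a,\cdot)$ is constant on each. Since $d^F_U\le d$, each mark is at least $r/2$ from both ends of its edge, and distinct marks are at least $r$ apart in $T_U$.

\begin{lemma}\label{lem:marks}
For all $a,b\in T_U$, the number of marks on the arc from $a$ to $b$ is $d^F_U(a,b)/r+O(1)$.
\end{lemma}

\begin{proof}
We first show that, for every $t$ on this arc,
\begin{equation}\label{eq:additive}
d^F_U(a,t)+d^F_U(t,b)=d^F_U(a,b)+O(1).
\end{equation}
A cheapest route from $a$ to $b$ has consecutive centers $c,c'$ such that $t$ lies on the arc from $\tau c$ to $\tau c'$. By \eqref{eq:centers} and (T1), we have $d(c,t)+d(t,c')\le d(c,c')+3\ep$. So breaking the route at $t$ adds at most $3\ep+4r$ to its cost. With the triangle inequality, this gives \eqref{eq:additive}.

Now let $t$ lie on an edge oriented from $a_0$ to $b_0$. The $j$th mark of this edge lies between $a_0$ and $t$ if $(j-\frac12)r\le d^F_U(a_0,t)$. By \eqref{eq:additive}, it does so only if $(j-\frac12)r\le d^F_U(a_0,t)+O(1)$, and also $d^F_U(a_0,t)\le d^F_U(a_0,b_0)+O(1)$. This proves the lemma for initial segments of edges. The general case follows by adding and subtracting boundedly many such segments, using \eqref{eq:additive}.
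\end{proof}

\section{Walls}\label{sec:walls}

In this section we turn the marks into walls and verify the three items of Theorem \ref{thm:count}.

A mark $t\in T_U$ cuts $T_U$ into two halves, and we assign $t$ to either one. Their preimages under $x\mapsto\tau(x_U)$ form a wall $h$ on $\calX$, which we label $U$. Each half contains a leaf, so each side of $h$ contains a point of $F$. Put
\[
N(h)=\{x\in\calX: d_{T_U}(\tau(x_U),t)\le5\ep\}.
\]
By (H4) and (T1), each point of $T_U$ is within $2\ep$ in $T_U$ of some $\tau(x_U)$. Applying this to the two points at distance $3\ep$ from $t$ shows that $N(h)$ meets both sides of $h$.

\subsection{Crossing and orthogonality}

\begin{lemma}\label{lem:cross}
Let $h,k$ be walls from distinct marks, with labels $U,V$. If $U\perp V$, then $h$ and $k$ cross. Otherwise they have sides $h^*,k^*$ such that $h^*\cup N(h)$ and $k^*\cup N(k)$ are disjoint.
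\end{lemma}

\begin{proof}
If $U\perp V$, apply (H4) and (T1) to the four pairs of points at distance $3\ep$ from the two marks. If $U=V$, the marks are at least $20\ep$ apart, and we take the sides that face away from each other.

For the other cases we need an observation. Let $c$ be the center of a ball of $\calB_U(F)$, and let $h^c$ be the side of $h$ given by the half of $T_U$ that does not contain $\tau c$. By \eqref{eq:centers}, the mark of $h$ is at least $19\ep$ from $\tau c$. So $h^c\cup N(h)$ maps into a subtree of $T_U$ at distance at least $14\ep$ from $\tau c$. By (T1) and (T2), for all $x,x'\in h^c\cup N(h)$:
\begin{itemize}
\item[(i)] $d(x_U,c)>2E$;
\item[(ii)] no geodesic from $x_U$ to $x'_U$ passes within $E$ of $c$.
\end{itemize}
The same holds for $k$ in $\calC(V)$.

Suppose $U\pitchfork V$. Since $V\in\Rel(F)$, some $z\in F$ has $d(z_V,\rho^U_V)>E$, and then $d(z_U,\rho^V_U)\le E$. Take $h^*=h^c$ with $c=z_U$. By (i), every $x\in h^*\cup N(h)$ has $d(x_U,\rho^V_U)>E$. Choose $k^*$ symmetrically. The two sets are disjoint by (H1).

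Finally, suppose $V\sqsubset U$. Take $h^*=h^c$ with $c=\rho^V_U$, and pick $z\in F\cap h^*$. By (ii) and (H3), every $x\in h^*\cup N(h)$ has $d_V(x,z)\le E$. Take $k^*=k^{c'}$ with $c'=z_V$. By (i), every $x\in k^*\cup N(k)$ has $d_V(x,z)>2E$.
\end{proof}

In the non-orthogonal case, $N(h)$ lies in one side of $k$ but meets both sides of $h$. So distinct marks always give distinct walls, and item \eqref{item:cross} of Theorem \ref{thm:count} holds.

\begin{proof}[Proof of Theorem \ref{thm:count}\eqref{item:dense}]
Let $F=\{x,y\}$. Each $T_U$ is a geodesic from $x_U$ to $y_U$, so every wall separates $x$ from $y$.

Let $h_1,\dots,h_n$ be the walls dual to a maximal cube, with marks $t_i\in T_{U_i}$. The $U_i$ are pairwise orthogonal, so (H4) gives $z\in\calX$ such that $\tau(z_{U_i})$ is within $2\ep$ of $t_i$ for all $i$. Let $m\in\hull(F)$ be a median of $x,y,z$. By (T2), the point $\tau(m_{U_i})$ is $\ep$-close to both of the segments into which $\tau(z_{U_i})$ cuts $T_{U_i}$. It is therefore $\ep$-close to $\tau(z_{U_i})$, and so $m\in N(h_i)$ for all $i$.

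Any other wall $k$ fails to cross some $h_i$. Take $h_i^*,k^*$ from Lemma \ref{lem:cross}, so that $m\notin k^*$. The vertices of the cube all choose the same side of $k$. This side is not $k^*$, because some of them choose $h_i^*$. Thus $\Psi(m)$ agrees with the cube on every wall other than the $h_i$, and so it is a vertex of the cube.
\end{proof}

\subsection{The count}

We show that $n_U(p,q)$ equals $w_U(p,q)$ in all but boundedly many domains, and differs from it by a bounded amount in the rest.

\begin{proof}[Proof of Theorem \ref{thm:count}\eqref{item:count}]
Let $p,q\in\hull(F)$ and $F'=F\cup\{p,q\}$. Abbreviate $n_U=n_U(p,q)$ and $w_U=w_U(p,q)$. Both vanish unless $U\in\Rel(F')$.

Call $V\in\Rel(F')$ \emph{exceptional} if $F'_V$ has at least three points. Call $U\in\Rel(F')$ \emph{bad} if some exceptional domain is equal to $U$ or nested in $U$. Since $|F'|\le7$, there are $O(1)$ exceptional domains by (H7), and hence $O(1)$ bad domains by Lemma \ref{lem:ancestors}.

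If $V\in\Rel(F')$ is not exceptional, then $F'_V$ consists of two points at least $K$ apart. The set $F_V$ cannot be a single point, since $p_V$ and $q_V$ would then be $E$-close to it. So $F_V=F'_V$ and $V\in\Rel(F)$, and $V$ has one of two types:
\begin{itemize}
\item[(a)] $F_V=\{p_V,q_V\}$, and so $V\in\Rel(\{p,q\})$;
\item[(b)] $p_V=q_V$, and there is a \emph{witness} $z\in F$ with $d_V(z,p)=d_V(z,q)\ge K$.
\end{itemize}

\medskip
\noindent\textbf{Case 1: $U\in\Rel(F')$ is not bad.} We show that $n_U=w_U$. If $U$ has type (b), both are $0$. If $U$ has type (a), then $\calB_U(F)$ consists of $\calB_U(\{p,q\})$ together with the balls around $\rho^V_U$ for the $V\sqsubset U$ of type (b). Let $z$ be a witness for such a $V$. Since $z_U$ equals $p_U$ or $q_U$, applying (H3) to a constant geodesic shows that $\rho^V_U$ is within $E$ of $z_U$. Hence $d^F_U=d_U^{\{p,q\}}$ by (C2). The tree $T_U$ is a single edge with endpoints $p_U,q_U$, and by construction it has exactly $w_U$ marks.

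\medskip
\noindent\textbf{Case 2: $U$ is bad.} We show that $n_U=w_U+O(1)$. If $U\notin\Rel(F)$, then $n_U=0$ and $w_U\le d_U(p,q)\le2K+2E$. So assume $U\in\Rel(F)$. By (T2), $\tau$ moves $p_U$ and $q_U$ by at most $\ep$. Lemma \ref{lem:marks} therefore gives
\[
r\,n_U=d^F_U(p_U,q_U)+O(1).
\]
Let $\calA$ be the family of balls of radius $r$ around $\rho^V_U$ for the $V\sqsubset U$ of type (a). It is obtained from $\calB_U(\{p,q\})$ by deleting $O(1)$ balls. So (C1) gives
\[
r\,w_U=d^\calA(p_U,q_U)+O(1),
\]
and this also holds if $U\notin\Rel(\{p,q\})$, when both sides are bounded. Since $\calA\subseteq\calB_U(F)$, we have $d^F_U\le d^\calA$. It remains to prove
\begin{equation}\label{eq:local}
d^\calA(p_U,q_U)\le d^F_U(p_U,q_U)+O(1).
\end{equation}

Let $I\subseteq T_U$ be the arc from $\tau(p_U)$ to $\tau(q_U)$. Let $\eta\colon\calC(U)\to I$ be $\tau$ followed by the closest point retraction of the tree $T_U$ onto $I$. By (T1), $\eta$ increases distances by at most $\ep$. By (H3), (T2) and \eqref{eq:centers}, it moves $p_U$, $q_U$ and the centers of the balls of $\calA$ by at most $2\ep$.

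Let $V\sqsubset U$ have type (b), with witness $z$. By (H3) and (T2), the point $\tau(\rho^V_U)$ is $\ep$-close to each of the arcs from $z_U$ to the two ends of $I$. These arcs retract onto the two segments into which $\eta(z_U)$ cuts $I$, so $\eta(\rho^V_U)$ is $\ep$-close to $\eta(z_U)$. All but $O(1)$ balls of $\calB_U(F)\setminus\calA$ come from such domains $V$. Hence there is a set $Z$ of $O(1)$ points such that, for each ball of $\calB_U(F)\setminus\calA$ with center $c$, some $c^*\in Z$ is $\ep$-close to $\eta(c)$.

Take a cheapest route from $p_U$ to $q_U$ for $\calB_U(F)$, and replace each of its balls from $\calB_U(F)\setminus\calA$ by the ball of radius $3r$ around $c^*$. Each center in the new route is within $2\ep$ of the $\eta$-image of the corresponding old center. So in any step that changes, the distance between the centers grows by at most $5\ep$, while the sum of the radii grows by at least $r$. Thus the cost does not increase. Deleting the $O(1)$ new balls by (C1) proves \eqref{eq:local}.

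\medskip
Summing over $U$ gives $\|w(p,q)-n(p,q)\|_1=O(1)$.
\end{proof}

Together with Lemma \ref{lem:qi}, this completes the proof of Theorem \ref{thm:count}, and hence of Theorems \ref{thm:groups} and \ref{thm:spaces}.

\end{document}
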